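\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\vac}{{\bf 1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\newcommand{\pf}{\noindent{\em Proof.}\ \ }
\newcommand{\QED}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{de}[prop]{Definition}

\begin{document}

\begin{center}
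{\Large\bf On rationality of vertex operator superalgebras\\ with a reductive automorphism group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a simple vertex operator superalgebra and $G$ a reductive group of automorphisms. We prove, with no further assumption on $V$, that the category of grading-restricted generalized $V^G$-modules is equivalent to a category of $G$-equivariant families of twisted $V$-modules. We use this to extend the rationality theorem of Dong and Han from finite abelian groups to reductive groups. When $V$ is of CFT type with regular even part, we classify the irreducible ordinary $V^G$-modules, compute all Ext groups between them, and show that the homological dimension is $\dim G$.
\end{abstract}

\section{Introduction}

This paper studies the relation between the twisted modules of a simple vertex operator superalgebra $V=V_{\bar0}\oplus V_{\bar1}$ and the modules of a fixed point subalgebra $V^G$. Dong and Han \cite{DH} considered $V$ of CFT type and $G$ finite abelian with $V^G$ $C_2$-cofinite. They showed that rationality of $V^G$ is equivalent to $g$-rationality of $V$ for all $g\in G$.

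For finite groups much more is now known. The irreducible modules were classified in \cite{DRX}, and the module category was described in \cite{Mc2}, under hypotheses on $V^G$. By \cite{Mi2,CM,Mc3,R,S}, regularity of a vertex operator algebra of CFT type passes to the fixed points of any finite group. By \cite{DGRZ}, rationality implies regularity for simple, finitely strongly generated vertex operator algebras of CFT type.

These results do not cover groups of positive dimension. For such a group, $V$ contains infinitely many inequivalent irreducible $V^G$-modules \cite{DLM1}, so $V^G$ is neither rational nor $C_2$-cofinite. The modules occurring inside $V$ were studied in \cite{DLM1,Mc1}, and irreducible modules have been classified in examples \cite{KR,DN}. We show that the theorem of Dong and Han nevertheless has an exact extension to reductive groups.

Call a weak module {\em restricted} if it is a direct sum of finite dimensional generalized $L(0)$-eigenspaces $M_{[h]}$, and for each $h$ we have $M_{[h-n]}=0$ for all large integers $n$. Let $\cF$ be the category of restricted $V^G$-modules of finite length. We shall see that every restricted $V^G$-module $M$ is the space of invariants of a canonical $V$-module whose vertex operators involve complex powers of $z$ and powers of $\log z$. We call $M$ {\em nonlogarithmic} if $\log z$ does not occur. The monodromy of these operators gives a decomposition $\cF=\bigoplus\cF_g$ over the semisimple conjugacy classes of $G$. We say that $\g={\rm Lie}\,G$ is {\em inner} if each of its elements acts as $v_0$ for some $v\in V_1$. Let $\sigma$ be the parity automorphism.

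\begin{main}\label{T1}
Let $V$ be a simple vertex operator superalgebra of CFT type with $V_{\bar0}$ $C_2$-cofinite. Let $G$ be a reductive group of automorphisms which is finite or contains $\sigma$. The following are equivalent.

{\rm(1)} $V$ is $g$-rational for every $g\in G$ of finite order.

{\rm(2)} Every nonlogarithmic module in $\cF$ is completely reducible.

{\rm(3)} $\g$ is inner, and each $\cF_g$ has homological dimension at most $\dim C_G(g)$.

\noindent Assume these conditions. Let $g$ be semisimple, $Z=C_G(g)$ and $\z={\rm Lie}\,Z$. Then $W\mapsto W^Z$ is a bijection from the isomorphism classes of simple $Z$-equivariant $g$-twisted $V$-modules to those of irreducible modules in $\cF_g$, and
\begin{equation}\label{ext}
\Ext^n_{\cF}(W^Z,{W'}^Z)\cong\Hom_{V,Z}(W,W'\otimes\Lambda^n\z)\qquad(n\geq0).
\end{equation}
\end{main}

For a vertex operator algebra $\sigma=1$, so $G$ is arbitrary. For finite $G$, both (2) and (3) say that $\cF$ is semisimple, which is rationality of $V^G$ when $V^G$ is $C_2$-cofinite. Thus the equivalence in \cite{DH} belongs to the case $\dim G=0$, and the new content is the case $\dim G>0$. With Sun's theorem \cite{S} we obtain:

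\begin{maincor}\label{C}
Let $V$ be a simple vertex operator superalgebra of CFT type with $V_{\bar0}$ rational and $C_2$-cofinite. Then {\rm(2)}, {\rm(3)}, the classification and {\rm(\ref{ext})} hold for every reductive group $G$ of automorphisms, and $\cF$ has homological dimension exactly $\dim G$.
\end{maincor}

The proof of Theorem \ref{T1} rests on the following result, which needs no rationality, cofiniteness or CFT type assumption. The $G$-twisted modules in it are defined in Section 2. By Proposition \ref{mono} they are families of twisted modules parametrized by the variety $G$.

\begin{main}\label{T2}
Let $V$ be any simple vertex operator superalgebra and $G$ any reductive group of automorphisms. Then $N\mapsto N^G$ is an equivalence from the category of $G$-equivariant $G$-twisted $V$-modules $N$ with $N^G$ restricted onto the category of all restricted $V^G$-modules.
\end{main}

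In place of tensor products we use correlation functions, in the spirit of \cite{Z}. A $V^G$-module determines formal correlation functions for arbitrary vectors of $V$. We show that they are exponential polynomials, up to poles on the diagonals. This step is modelled on the theorem of Kac and Radul on quasifinite $W_{1+\infty}$-modules \cite{KR} and on Levi-Civita's functional equation. A determinant identity then gives the truncation property. Theorem \ref{T1} follows with the help of Luna's slice theorem \cite{Lu} and Li's $\Delta$-operator \cite{Li2}.

Our results concern restricted modules. For $\dim G>0$ we do not prove that every irreducible admissible $V^G$-module is ordinary. Nor do we remove $C_2$-cofiniteness from Theorem \ref{T1}.

Section 2 contains definitions and some consequences of simplicity. We prove Theorem \ref{T2} in Section 3, and Theorem \ref{T1} and Corollary \ref{C} in Section 4. Section 5 treats an example.

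\section{Basics}

We use the notions of weak, admissible and ordinary twisted modules from \cite{DLM2,DZ}. Modules are not assumed $\Z_2$-graded. Throughout, $V$ is simple, and $V_{\bar i}$ is the sum of the $V_n$ with $n\in\frac i2+\Z$. The group $G$ is a complex reductive algebraic group, possibly disconnected, acting faithfully and rationally on $V$. We put $U=V^G$ and write $\pi$ for the projection of a rational $G$-module onto its invariants. The symbol $\pm$ stands for a sign determined by parities, and $\cO(X)$ is the coordinate ring of $X$.

Let $\cL_n$ be the algebra spanned by the monomials $\prod_{i=1}^nz_i^{\lambda_i}(\log z_i)^{j_i}$ with $\lambda_i\in\C$, $j_i\in\N$. Such a monomial has {\em degree} $\sum\lambda_i$. For a vector space $N$, let $N\{z_1,\dots,z_n\}$ consist of the finite sums of series $fp$ with $f\in N[[z_1,\dots,z_n]]$ and $p\in\cL_n$. The {\em Taylor expansion}
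$$N\{z_1,\dots,z_n\}\to N\{z\}[[x_1,\dots,x_n]],\qquad z_i\mapsto z+x_i,$$
is injective, and remains so if we put $x_n=0$. Indeed it preserves degrees, and the part of a series of a given degree is a finite sum, hence an analytic function. Let $\mu$ be the substitution $z^\lambda\mapsto e^{2\pi i\lambda}z^\lambda$, $\log z\mapsto\log z+2\pi i$.

The following is a variant of the notions in \cite{B,H2}.

\begin{de}\rm
A {\em multivalued $V$-module} is a vector space $N$ with a linear map $Y:V\otimes N\to N\{z\}$ such that $Y(\vac,z)={\rm Id}$ and the following holds. For homogeneous $a,b\in V$ there is $k\geq0$ such that, for all $w\in N$,
$$(z_1-z_2)^kY(a,z_1)Y(b,z_2)w=\pm(z_1-z_2)^kY(b,z_2)Y(a,z_1)w\in N\{z_1,z_2\},$$
\begin{equation}\label{prod}
\big[(z_1-z)^kY(a,z_1)Y(b,z)w\big]_{z_1=z+x}=x^kY(Y(a,x)b,z)w.
\end{equation}
\end{de}

Put $Y^\mu=\mu\circ Y$; this is again a module structure. For semisimple $g\in G$ we call $N$ {\em $g$-twisted} if $Y^\mu(a,z)=Y(ga,z)$. For $g$ of finite order these are the usual weak twisted modules \cite{Li1,B}, up to the convention of replacing $g$ by $g^{-1}$. We call $N$ {\em $G$-twisted} if $Y^\mu(u,z)=Y(u,z)$ for $u\in U$; then $N$ is a weak $U$-module. For a closed subgroup $H$ of $G$, a module is {\em $H$-equivariant} if it has a rational action of $H$ with $hY(a,z)h^{-1}=Y(ha,z)$. Let $\cT$ be the category of $G$-equivariant $G$-twisted modules.

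Fix even integers $k(d,d')=k(d',d)\geq0$ such that $a_mb=0$ for $a\in V_d$, $b\in V_{d'}$ and $m\geq k(d,d')$. A tensor $t\in V_{d_1}\otimes\dots\otimes V_{d_n}$ is called homogeneous, and we put
$$D_t(z)=\prod_{i<j}(z_i-z_j)^{k(d_i,d_j)},\qquad Y(a^1\otimes\dots\otimes a^n;z)=Y(a^1,z_1)\cdots Y(a^n,z_n).$$
Then $D_t(x)Y(t;x)\vac\in V[[x_1,\dots,x_n]]$. In a $g$-twisted module $N$, iteration of (\ref{prod}) shows that $D_t(z)Y(t;z)w$ lies in $N\{z_1,\dots,z_n\}$ and that
\begin{equation}\label{npt}
\big[D_t(z)Y(t;z)w\big]_{z_i=z+x_i}=Y\big(D_t(x)Y(t;x)\vac,z\big)w.
\end{equation}

The next two lemmas adapt arguments of \cite{DM,DLM1}.

\begin{lem}\label{span}
The submodule of a multivalued module $N$ generated by $w$ is spanned by the coefficients of the series $Y(a,z)w$, $a\in V$.
\end{lem}
\pf Let $S$ be this span. By (\ref{prod}) and injectivity of Taylor expansion, the series $(z_1-z_2)^kY(a,z_1)Y(b,z_2)w$ vanishes modulo $S$. The factor $(z_1-z_2)^k$ can be cancelled in $(N/S)\{z_1\}\{z_2\}$. \QED

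\begin{lem}\label{dual}
{\rm(1)} Let $a_1,\dots,a_r$ be a basis of a $G$-submodule of $V_d$. There are $c_i^m\in V_{m+1-d}$, zero for almost all $m\in\Z$, such that each $\sum_ic_i^m\otimes a_i$ is $G$-invariant and
$$\sum_m(c_i^m)_ma_j=\delta_{ij}\vac.$$

{\rm(2)} For every multivalued module $N$, the map $Y:V\otimes N\to N\{z\}$ is injective.

{\rm(3)} $U$ is simple, and every irreducible $G$-module occurs in $V$.
\end{lem}
\pf Let $a_1,\dots,a_r$ be a basis of any finite dimensional subspace $E\subset V$. By the density theorem, $(a_1,\dots,a_r)$ generates the module $V^{\oplus r}$. So, by Lemma \ref{span}, every linear map $E\to V$ is the restriction of a finite sum of modes $c_m$.

In (1), the $G$-map $\bigoplus_mV_{m+1-d}\to\Hom(E,V_0)$ given by these modes is therefore onto. As $G$ is reductive, the map $E^*\to\Hom(E,V_0)$, $f\mapsto f(\cdot)\vac$, lifts equivariantly. This proves (1).

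If $\sum_jY(a_j,z)w_j=0$, then $\sum_jY(c_ma_j,z)w_j=0$ for all $c,m$ by (\ref{prod}). A sum of modes sending $a_j$ to $\delta_{ij}\vac$ gives $w_i=0$. This proves (2).

Applying (1) to one homogeneous vector of $U$ shows that $U$ is simple. The set of irreducible $G$-modules occurring in $V$ is closed under duals by (1), and under taking constituents of tensor products by (2). Since $V$ is faithful, (3) follows. \QED

\section{$V^G$-modules}

In this section we prove Theorem \ref{T2} and describe the categories $\cF_g$.

\begin{prop}\label{ff}
The functor $N\mapsto N^G$ from $\cT$ to weak $U$-modules is exact and fully faithful. It maps the subobjects of $N$ bijectively onto the $U$-submodules of $N^G$.
\end{prop}
\pf Exactness follows from reductivity. Let $N\neq0$, and let $w_i$ be a basis of an irreducible $G$-submodule of $N$. Choose a dual basis $a_i$ in a copy of the dual module inside $V$. By Lemma \ref{dual}(2), $\sum_iY(a_i,z)w_i\neq0$, so $N^G\neq0$.

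For a $U$-submodule $S\subset N^G$, let $VS$ be the submodule it generates. Lemma \ref{span} gives $(VS)^G=S$. For a subobject $N'$, the quotient $N'/V{N'}^G$ has no invariants and so is zero. This gives the bijection, and faithfulness. If $f:N_1^G\to N_2^G$ is a $U$-map, the subobject of $N_1\oplus N_2$ generated by its graph projects isomorphically onto $N_1$, since it does so on invariants. It is the graph of a morphism extending $f$. \QED

To construct modules we use the following space. Fix a vector space $Q$. A {\em system} is a sequence of linear maps
$$\eta_n:Q\otimes V^{\otimes n}\to\cL_n[(z_i-z_j)^{-1}:i<j]\qquad(n\geq0)$$
with the following properties.
\begin{itemize}
\item $D_t\,\eta_n(q,t)\in\cL_n$ for homogeneous $t$.
\item $\eta_n$ is supersymmetric under simultaneous permutations of vectors and variables, and an argument $\vac$ may be deleted together with its variable.
\item The Laurent expansion in $x$ of $\eta_n(q,a\otimes b\otimes t;z+x,z,\dots)$ is $\eta_{n-1}(q,Y(a,x)b\otimes t;z,\dots)$.
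\end{itemize}
Let $\cC$ be the space of systems. The group $G$ acts on it through $V^{\otimes n}$. Define
$$(Y(a,z)\eta)_n(q,t)=\eta_{n+1}(q,t\otimes a;z_1,\dots,z_n,z),$$
with each $(z_i-z)^{-1}$ expanded in nonnegative powers of $z$. The coefficient of every monomial $z^\lambda(\log z)^j$ is a system. For $a\in V_d$, $b\in V_{d'}$ and $k=k(d,d')$ we have the locality relation
\begin{equation}\label{loc}
(y-z)^kY(a,y)Y(b,z)\eta=\pm(y-z)^kY(b,z)Y(a,y)\eta.
\end{equation}

Suppose $Y(a,y)\eta\in\cC\{y\}$ and $Y(b,z)\eta\in\cC\{z\}$. Then (\ref{loc}) lies in $\cC\{y,z\}$, and hence
\begin{equation}\label{prop}
Y(a,y)Y(b,z)\eta\in\cC\{y\}\{z\}.
\end{equation}
Call $\eta$ {\em truncated} if $Y(a,z)\eta\in\cC\{z\}$ for all $a$. By (\ref{prop}), the truncated systems are stable under all coefficients of vertex operators. They form a multivalued module, since the third property of a system gives (\ref{prod}).

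Now let $M$ be a restricted $U$-module and let $Q=M'$ be its graded dual. For homogeneous $w\in M$, $w'\in M'$ and $t\in V^{\otimes n}$ put
$$P(w',t,w)=\big\langle w',Y_M\big(\pi(D_t(x)Y(t;x)\vac),1\big)w\big\rangle\in\C[[x_1,\dots,x_n]].$$
This depends only on $\pi(t)$. We regard $\cL_n$ as a subring of $\C[[x_1,\dots,x_n]]$ by $z_i=1+x_i$. Let $\{e\}$ be a homogeneous basis of $M$ with dual basis $\{e'\}$. For homogeneous tensors $s,t$ with variables $z_i$ and $y_j$, write $D_{s\otimes t}=D_s(z)D_t(y)D_{s,t}(z,y)$.

\begin{lem}\label{exp}
We have $P(w',t,w)\in\cL_n$. If $t$ is invariant, then
\begin{equation}\label{fac}
P(w',s\otimes t,w)=D_{s,t}(z,y)\sum_eP(w',s,e)(z)\,P(e',t,w)(y),
\end{equation}
where the sum is finite in each degree in the $y_j$.
\end{lem}
\pf {\em Step 1.} Let $s,t$ be invariant, and put $u(x)=D_s(x)Y(s;x)\vac$ and $v(x')=D_t(x')Y(t;x')\vac$. These are power series with coefficients in $U$. By (\ref{npt}) in $V$,
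$$D_{s,t}(x_0+x,x')\,Y(u(x),x_0)v(x')$$
is the value of the power series $D_{s\otimes t}Y(s\otimes t;\cdot)\vac$ at $(x_0+x,x')$. So it has no negative powers of $x_0$. By the Jacobi identity in $M$, the series
$$H=D_{s,t}(z+x,z'+x')\,\langle w',Y_M(u(x),z)Y_M(v(x'),z')w\rangle$$
changes only by a sign when the two operators are interchanged. It lies in $\C[z^{\pm1},{z'}^{\pm1}][[x,x']]$, and at $z=z'=1$ it equals $P(w',s\otimes t,w)$.

Insert the basis $\{e\}$ between the two operators. The series $\langle e',Y_M(v(x'),z')w\rangle$ is homogeneous in $(z',x')$, of degree ${\rm wt}\,e$ plus a constant. Since $M$ is restricted, the degrees of $H$ in $(z',x')$ are bounded below, and each receives contributions from finitely many $e$. The opposite order shows that the degrees in $(z,x)$ are bounded below. As $H$ is homogeneous, only finitely many degrees occur. Hence
\begin{equation}\label{rank}
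P(w',s\otimes t,w)\in\C[[x]]\otimes\C[[x']],
\end{equation}
the algebraic tensor product.

{\em Step 2.} Let $t\in V^{\otimes n}$, which we may assume invariant. Write $t=\sum_it_i\otimes a_i$, where the $a_i$ form a basis of $V_{d_n}$. With the notation of Lemma \ref{dual}(1), put $t^m=\sum_jc_j^m\otimes a_j$. Attach the variables $x_1,\dots,x_{n-1},x',x'',x_n$ to the factors of $t\otimes t^m$. Since $\sum_m(c_j^m)_ma_i=\delta_{ij}\vac$, we have
$$P(w',t,w)=\pm\sum_m\Res_{x''}(x'')^m\Big[\frac{D_t(x_1,\dots,x_n)}{D_{t\otimes t^m}}\,P(w',t\otimes t^m,w)\Big]_{x'=0},$$
where the $(x_i-x'')^{-1}$ are expanded in powers of $x''$. All factors $x_i-x_j$ cancel in the fraction. So the right side is a finite sum of Laurent monomials in $x_1,\dots,x_n$ times Taylor coefficients of the $P(w',t\otimes t^m,w)$ in $x',x''$. By (\ref{rank}),
$$P:=P(w',t,w)\in\C[[x_1,\dots,x_{n-1}]]\otimes\C[[x_n]].$$

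{\em Step 3.} Put $\theta_i=z_i\partial/\partial z_i$. The grading and the $L(-1)$-derivative property give
\begin{equation}\label{euler}
(\theta_1+\dots+\theta_n)P=cP
\end{equation}
for an integer $c$. Write $P=\sum f_\alpha\otimes p_\alpha$ with as few terms as possible. By (\ref{euler}), $\theta_n$ preserves the span of the $p_\alpha$. So a nonzero polynomial in $\theta_n$ kills $P$. By symmetry the same holds for each $\theta_i$. These are differential equations with constant coefficients in the variables $\log z_i$, and therefore $P\in\cL_n$.

Finally, both sides of (\ref{fac}) depend only on $\pi(s)$. For invariant $s$, the series $H$ is the expansion of the right side at $z_i=z+x_i$, $y_j=z'+x'_j$. So the right side has finitely many nonzero homogeneous parts in $y$, and putting $z=z'=1$ gives (\ref{fac}). \QED

By Lemma \ref{exp} and the locality and associativity of $V$, the formula
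$$\eta_n^w(w',t)=D_t^{-1}P(w',t,w)$$
defines a $G$-invariant system $\eta^w$. The map $w\mapsto\eta^w$ is injective, because $\eta_0^w(w')=\langle w',w\rangle$. For invariant $t$ put $X_t(y)w=\sum_eP(e',t,w)(y)\,e$. This series has finitely many monomials in each degree, and its degrees are integers bounded below. By (\ref{fac}),
\begin{equation}\label{X}
D_t(y)Y(t;y)\eta^w=\eta^{X_t(y)w}.
\end{equation}
In particular $Y(u,y)\eta^w=\eta^{Y_M(u,y)w}$ for $u\in U$.

\begin{lem}\label{trunc}
Each $\eta^w$ is truncated.
\end{lem}
\pf Fix an irreducible $G$-submodule $E\subset V_d$ with basis $a_1,\dots,a_r$. Let $M_E$ consist of the $w$ with $Y(a,z)\eta^w\in\cC\{z\}$ for all $a\in E$. By (\ref{prop}) it is a $U$-submodule, and we must show that $M_E=M$.

Choose a dual basis $b_1,\dots,b_r$ in a homogeneous copy of $E^*$ in $V$. Let
$$\delta={\rm Alt}(b_1\otimes\dots\otimes b_r)\otimes{\rm Alt}(a_1\otimes\dots\otimes a_r),$$
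where Alt is the ordinary alternating sum. This tensor is invariant. By repeated use of Lemma \ref{dual}(2), the series $D_\delta(x)Y(\delta;x)\vac$ has a nonzero coefficient $u\in U$. It suffices to show that all coefficients of $X_\delta(y)w$ lie in $M_E$, for every homogeneous $w$. Indeed, Taylor expansion then shows that $u$ acts as zero on $M/M_E$, and $U$ is simple.

Let $a\in E$. Since $\Lambda^{r+1}E=0$, alternation over the $r+1$ factors $E$ kills
$$\sum_{i_1,\dots,i_r}a\otimes b_{i_1}\otimes\dots\otimes b_{i_r}\otimes a_{i_1}\otimes\dots\otimes a_{i_r}.$$
Number the positions $0,\dots,2r$. The permutations fixing position $0$ contribute $a\otimes\delta$. Hence $a\otimes\delta=\sum_{j=1}^r\tau_j$, where $\tau_j$ is the product of the invariant tensor $t=\sum_ia_i\otimes b_i$, placed in positions $0$ and $j$, with a tensor in the other positions. Consider
$$S=D_{a\otimes\delta}\,Y(a,z)Y(\delta;y)\eta^w=D_{a,\delta}(z,y)\,Y(a,z)\eta^{X_\delta(y)w}.$$
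In the contribution of $\tau_j$, use (\ref{loc}) to move the operators in positions $0$ and $j$ to the right. By (\ref{X}), this contribution is obtained from $\eta^{X_t(z,y_j)w}$ by applying vertex operators in the other variables and multiplying by a polynomial.

Let $\nu$ and $\nu_j$ be the formal derivatives with respect to $\log z$ and $\log y_j$, with the powers of $z$ and $y_j$ held fixed. By (\ref{euler}), $\nu+\nu_j$ kills $X_t(z,y_j)w$. We conclude:

(i) there is a constant $C$ such that, in each monomial of $S$, the exponents of $z$ and of some $y_j$ add up to an integer $\geq-C$;

(ii) $\prod_{j=1}^r(\nu+\nu_j)S=0$.

The part $S_l$ of $S$ of degree $l$ in $y$ involves only finitely many monomials in $y$. By (i), its exponents of $z$ lie in finitely many sets $\lambda+\N$. The $\nu_j$ are nilpotent on $S_l$, so by (ii) a power of $\nu$ kills $S_l$. Thus the coefficients of $S_l$ lie in $\cC\{z\}$. Now $D_{a,\delta}$ is a power of $z$ plus terms of positive degree in $y$. Induction on the degree shows that all coefficients of $X_\delta(y)w$ lie in $M_E$. \QED

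\noindent{\bf Proof of Theorem \ref{T2}.} By Proposition \ref{ff}, it remains to realize a given restricted module $M$. By Lemma \ref{trunc}, the $\eta^w$ generate a multivalued module $N$. By Lemma \ref{span}, $N$ is spanned by the coefficients of the $Y(a,z)\eta^w$. So $G$ acts rationally on $N$, and applying $\pi$ gives $N^G=\{\eta^w:w\in M\}\cong M$. The vertex operators of $U$ are single valued on the $\eta^w$, hence on $N$ by (\ref{loc}). Thus $N\in\cT$. \QED

We next show that the monodromy of a $G$-twisted module takes values in $G$.

\begin{prop}\label{mono}
Let $N$ be a $G$-twisted module. There is a unique algebra map $\cO(G)\to\End_V(N)$ such that, if $R$ is its image and $\Gamma\in G(R)$ is the corresponding point, then $Y^\mu(a,z)=Y(\Gamma a,z)$ for all $a\in V$.
\end{prop}
\pf Let $E$ be an irreducible $G$-module with basis $e_j$. Choose a dual basis $a_j$ in a homogeneous copy of $E^*$ in $V$, and take $c_i^m$ as in Lemma \ref{dual}(1). Let $b_j=\beta(e_j)$, where $\beta$ is any $G$-map from $E$ to a weight space of $V$. The tensor $\sum_jb_j\otimes a_j$ is invariant. So (\ref{prod}) and injectivity of Taylor expansion give
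$$\sum_jY^\mu(b_j,y)Y^\mu(a_j,z)=\sum_jY(b_j,y)Y(a_j,z).$$
Apply both sides to $Y^\mu(c_i^m,z_1)w$, multiply by $(z_1-z)^k$ with $k$ large, and put $z_1=z+x$. Take the coefficient of $z^0x^{k-m-1}$ and sum over $m$. The left side becomes $\pm Y^\mu(b_i,y)w$. We obtain
$$Y^\mu(b_i,y)w=\sum_jY(b_j,y)\gamma_{ji}w$$
for operators $\gamma_{ji}$ on $N$ which do not depend on $\beta$.

By Lemma \ref{dual}(2), this equation determines the $\gamma_{ji}$. The operators $Y^\mu(b_i,y)$ are local with respect to all $Y(v,z)$, so uniqueness gives $\gamma_{ji}\in\End_V(N)$. Uniqueness also shows that the $\gamma_{ji}$ commute with $\End_V(N)$. As $E$ varies they thus generate a commutative algebra $R$, and they define a natural endomorphism $\Gamma_E$ of the functor $E\mapsto E\otimes R$ on rational $G$-modules.

Since $Y^\mu$ satisfies (\ref{prod}), the map $\Gamma_V$ preserves all products $a_nb$, and it fixes $\vac$. These products separate the points of $V\otimes V$, so $\Gamma_{E\otimes F}=\Gamma_E\otimes\Gamma_F$. By Tannaka duality $\Gamma\in G(R)$. \QED

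By uniqueness, morphisms commute with $\cO(G)$, and for $N\in\cT$ the action of $\cO(G)$ is equivariant for conjugation. The maximal ideals $\m_g$ of $\cO(G)^G$ correspond to the semisimple conjugacy classes. Let $\cT_g$ consist of the $N\in\cT$ killed by a power of $\m_g$, and let $\cF_g$ consist of the modules in $\cF$ of the form $N^G$ with $N\in\cT_g$. Modules in $\cF$ have finite dimensional endomorphism algebras. So Theorem \ref{T2} gives $\cF=\bigoplus\cF_g$.

Fix a semisimple $g$, and put $Z=C_G(g)$ and $\z={\rm Lie}\,Z$. Let $\m_0\subset\cO(\z)^Z$ be the ideal of the origin, and let $\xi\in\z\otimes\cO(\z)$ be the tautological element. Modulo any power of $\m_0$, the element $\xi$ is nilpotent in each finite dimensional $Z$-module, by the Cayley--Hamilton theorem. Let $\cS_g$ be the category of $Z$-equivariant multivalued modules $W$ with an equivariant algebra map $\cO(\z)\to\End_V(W)$, such that a power of $\m_0$ kills $W$ and
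$$Y^\mu(a,z)=Y(ge^{2\pi i\xi}a,z).$$

\begin{prop}\label{slice}
There is an equivalence $\cS_g\to\cT_g$, $W\mapsto N$, with $N^G\cong W^Z$. The vertex operators on $N$ are free of $\log z$ if and only if $\z^*W=0$.
\end{prop}
\pf The map $G\times_ZZ\to G$, $(h,y)\mapsto hyh^{-1}$, is \'etale at $(1,g)$. It maps the closed orbit of this point isomorphically onto the closed class of $g$. By Luna's fundamental lemma \cite{Lu}, it identifies the infinitesimal neighborhoods of the fibers of the two quotient maps through these orbits. The map $\xi\mapsto ge^{2\pi i\xi}$ identifies the formal neighborhood of the nilpotent cone in $\z$ with that of the fiber of $Z\to Z/\!/Z$ through $g$, since exponential and logarithm are polynomial on each infinitesimal neighborhood.

Thus an object $N$ of $\cT_g$ is a $G$-equivariant module over $\cO(G\times_Z\z)$ killed by a power of $\m_0$. Taking the fiber $W$ over the base point of $G/Z$ identifies such modules with $Z$-equivariant $\cO(\z)$-modules killed by a power of $\m_0$. The inverse sends $W$ to
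$$N=(\cO(G)\otimes W)^Z,\qquad N^G=W^Z.$$
Vertex operators on $N$ descend to $W$, and they are recovered from those on $W$ by
\begin{equation}\label{ind}
(Y(a,z)f)(h)=Y(h^{-1}a,z)f(h).
\end{equation}
The monodromy of (\ref{ind}) is $hge^{2\pi i\xi}h^{-1}$, as required. Logarithms are absent from $N$ exactly when they are absent from $W$. This means that the unipotent part $e^{2\pi i\xi}$ of the monodromy is trivial on $V\otimes W$. As $\z$ acts faithfully on $V$, it is equivalent to $\z^*W=0$. \QED

\section{Equivalence of rationalities}

In this section $V$ is of CFT type and $V_{\bar0}$ is $C_2$-cofinite.

\begin{lem}\label{fin}
Let $g$ have finite order. Every finitely generated $g$-twisted module $W$ is restricted and has finite length.
\end{lem}
\pf Let $H=\langle g,\sigma\rangle$. By \cite{Mi2}, the cyclic orbifold $V^H$ of the simple $C_2$-cofinite algebra $V_{\bar0}$ is $C_2$-cofinite. Its finitely generated weak modules are therefore restricted and of finite length \cite{Mi1,H1}. Formula (\ref{ind}) makes $N=\cO(H)\otimes W$ a finitely generated $H$-equivariant $H$-twisted module with $N^H\cong W$. By Proposition \ref{ff}, $N$ is generated by finitely many invariants, and these generate $W$ over $V^H$. \QED

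\begin{lem}\label{ss}
Let $g$ have finite order and let $Z$ be a reductive subgroup of $C_G(g)$. The category of finitely generated $Z$-equivariant $g$-twisted modules is semisimple if and only if $V$ is $g$-rational.
\end{lem}
\pf By Lemma \ref{fin}, $V$ is $g$-rational exactly when all finitely generated $g$-twisted modules are completely reducible. In that case a surjection $W\to W'$ of equivariant modules gives a surjection $\Hom_V(W',W)\to\End_V(W')$ of rational $Z$-modules. Taking invariants gives an equivariant splitting.

Conversely, a simple equivariant module equals its socle over $V$. So if the category is semisimple, its objects are completely reducible over $V$. Let $W$ be a $g$-twisted module with generators $w_1,\dots,w_r$. The vectors $1\otimes w_i$ generate an equivariant submodule of $\cO(Z)\otimes W$ for the action (\ref{ind}). Evaluation at $1\in Z$ maps it onto $W$, so $W$ is completely reducible. \QED

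For semisimple $g$ and $Z=C_G(g)$, let $\cA_g$ be the category of finitely generated $Z$-equivariant $g$-twisted modules. Let $\cA_g[\z]$ be the category of objects $W$ of $\cA_g$ with an equivariant algebra map $\cO(\z)\to\End_V(W)$ under which $\z^*$ acts nilpotently.

\begin{prop}\label{block}
Suppose that $\g$ is inner, and let $g\in G$ be semisimple.

{\rm(1)} There is $g_0\in G$ of finite order, equal to $g$ if $g$ has finite order, such that $\cA_g$ is semisimple if and only if $V$ is $g_0$-rational.

{\rm(2)} $\cF_g$ is equivalent to $\cA_g[\z]$. The nonlogarithmic modules in $\cF_g$ are the $W^Z$ with $W\in\cA_g$, and they correspond to the objects killed by $\z^*$.

{\rm(3)} For $W,W'\in\cA_g$,
$$\Ext^n_{\cF}(W^Z,{W'}^Z)\cong\bigoplus_{i+j=n}\Ext^i_{\cA_g}(W,W'\otimes\Lambda^j\z).$$
\end{prop}
\pf By reductivity there is a $G$-map $J:\g\to V_1$ with $J(\zeta)_0=\zeta$. The Zariski closure of $\langle g\rangle$ is the product of a finite group and a torus, and it is central in $Z$. So $g=g_0e^{2\pi i\rho}$, where $g_0$ is central in $Z$ of finite order and $\rho\in\z$ is semisimple and $Z$-invariant. If $g$ has finite order, take $\rho=0$.

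Let $R=\cO(\z)/\m_0^k\cO(\z)$, let $\zeta$ be one of $\rho,-\rho,\xi,-\xi$, and put $h=J(\zeta)\in V_1\otimes R$. Then $h_0h=0$, $h_1h\in R\vac$ and $h_nh=0$ for $n\geq2$, so the modes $h_n$ with $n\geq0$ commute. Following \cite{Li2,H2}, put
$$\Delta_\zeta(z)=z^{\zeta}\exp\Big(-\sum_{n\geq1}\frac{h_n}{n}(-z)^{-n}\Big).$$
For a power series $f(y)$ write $h(f)=\Res_yf(y)Y(h,y)$. The commutator formula reads $[h(f),Y(a,x)]=Y(h(f(\cdot+x))a,x)$. With $f=\log(1+y/z)$ it gives Li's identity
$$\Delta_\zeta(z)Y(a,x)=Y(\Delta_\zeta(z+x)a,x)\Delta_\zeta(z).$$
Hence replacing $Y(a,z)$ by $Y(\Delta_\zeta(z)a,z)$ preserves the axioms of a $Z$-equivariant multivalued module with a commuting action of $R$. In the cases below it multiplies the monodromy by $e^{2\pi i\zeta}$, and $\Delta_{-\zeta}$ gives the inverse operation.

The operator $\Delta_{-\rho}$ identifies $g$-twisted with $g_0$-twisted modules, compatibly with $Z$. So the objects of $\cA_g$ have finite length, and (1) follows from Lemma \ref{ss}.

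The operator $\Delta_{-\xi}$ identifies $\cS_g$ with the category of $Z$-equivariant $g$-twisted modules carrying an equivariant commuting action of $\cO(\z)$ which kills a power of $\m_0$. It does not change objects killed by $\z^*$. Let $W$ be a simple object of this category, and grade it by the operator $L(0)$ of the associated $g_0$-twisted structure. Since $W$ is generated by a finite dimensional $Z$-submodule, Lemma \ref{fin} shows that each weight space is a finitely generated $\cO(\z)$-module. The support of a nonzero weight space is a closed $Z$-stable subset of the nilpotent cone, so it contains $0$. By Nakayama's lemma $\z^*W\neq W$. Therefore $\z^*W=0$ and $W\in\cA_g$. So the objects of finite length form the category $\cA_g[\z]$.

We check that $W^Z$ is restricted for simple $W$. The operators $L(0)$ of the $g$-twisted and $g_0$-twisted structures differ by $J(\rho)_0$ plus a constant. The difference between $J(\rho)_0$ and the action of $\rho\in{\rm Lie}\,Z$ commutes with $V$ and $Z$, so it is a scalar. Thus on $W^Z$ the two operators $L(0)$ differ by a scalar, and Lemma \ref{fin} applies. Now (2) follows from Propositions \ref{ff} and \ref{slice}.

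Yoneda Ext groups in a category of objects of finite length can be computed in the category of unions of such objects. Let $I^\bullet$ be an injective resolution of $W'$ among unions of objects of $\cA_g$. Let $\cO(\z)=S(\z^*)$ act on $S(\z)$ by differentiation. The functor $I\mapsto I\otimes S(\z)$ is right adjoint to forgetting a locally nilpotent action of $\z^*$, so it preserves injectives. So does tensoring with a finite dimensional $Z$-module. Tensoring $I^\bullet$ with the polynomial de Rham complex gives an injective resolution
$$I^\bullet\otimes S(\z)\otimes\Lambda^\bullet\z$$
of $W'$ among unions of objects of $\cA_g[\z]$. Morphisms from $W$ into this complex form the complex $\Hom_{V,Z}(W,I^\bullet\otimes\Lambda^\bullet\z)$. The de Rham differential acts on it as zero, because $\z^*W=0$. This proves (3). \QED

\noindent{\bf Proof of Theorem \ref{T1} when $\g$ is inner.} If (1) holds, every $\cA_g$ is semisimple by Proposition \ref{block}(1). The rest of that proposition gives (2), (3), the classification and (\ref{ext}).

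Suppose (3) holds. As $\Lambda^{\dim\z}\z$ is one dimensional, Proposition \ref{block}(3) with $n=\dim\z+1$ shows that $\Ext^1_{\cA_g}$ vanishes. This gives (1).

Suppose (2) holds, and let $g$ have finite order. Regard $W\in\cA_g$ as an object of $\cS_g$ with $\z^*W=0$. By Lemma \ref{fin} and Propositions \ref{ff} and \ref{slice}, $W^Z$ is a nonlogarithmic module in $\cF$ with the same lattice of subobjects as $W$. So $\cA_g$ is semisimple, and Lemma \ref{ss} gives (1). This last argument does not use that $\g$ is inner. \QED

In particular Theorem \ref{T1} holds for finite groups. It remains to show that (1) forces $\g$ to be inner.

\begin{prop}\label{inner}
Let $V$ be a simple $C_2$-cofinite vertex operator algebra of CFT type with a rational action of $T=\C^*$. Let $X$ be the derivation generating this action. If $V$ is $g$-rational for all $g\in T$ of finite order, then $X=v_0$ for some $v\in V_1$.
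\end{prop}
\pf We deform the vacuum module to a family of twisted modules and differentiate. Below, $a$ denotes a vector with $L(0)a=da$ and $Xa=qa$.

{\em Step 1.} For real $\alpha$ put
$$a\circ_\alpha b=\Res_z\frac{(1+z)^{d+\alpha q}}{z^2}Y(a,z)b,\qquad a*_\alpha b=\Res_z\frac{(1+z)^{d+\alpha q}}{z}Y(a,z)b.$$
The quotient $A_\alpha$ of $V$ by the span of the $a\circ_\alpha b$, with product $*_\alpha$, is the Zhu algebra for the grading $L(0)+\alpha X$. Consider twisted modules with modes $a_n$, $n\in\alpha q+\Z$, which are $\N$-graded so that $a_n$ has degree $d+\alpha q-n-1$. By \cite[Section 2]{DK}, taking the lowest degree part is a bijection from the irreducible ones to the simple $A_\alpha$-modules.

Let $r$ be the number of irreducible $V$-modules. Each is $T$-stable, since $T$ is divisible. By \cite{DLM3}, for a rational, $g$-rational, $C_2$-cofinite algebra the number of irreducible $g$-twisted modules equals the number of $g$-stable irreducible modules. So for rational $\alpha$ there are $r$ irreducible twisted modules $M$ with modes in $\alpha q+\Z$.

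Each such $M$ has a grading of the required kind. Indeed $T$ acts on the semisimple algebra $A_g(V)$ of \cite{DLM2}, so the top level of $M$, and hence $M$, has a compatible action of $T$. By \cite{Y}, $M$ is spanned by products of modes of finitely many fixed vectors, with strictly increasing indices bounded above, applied to one vector. Hence $L(0)+\alpha X$ is bounded below on $M$. Thus $A_\alpha$ has at least $r$ simple modules for rational $\alpha$.

{\em Step 2.} Treat $\alpha$ as a variable. The quotient of $V[\alpha]$ by the $\C[\alpha]$-span of the $a\circ_\alpha b$ is finitely generated, since $a\circ_\alpha b$ is $a_{-2}b$ plus terms of lower weight. Let $B$ be this quotient modulo torsion. Its fiber is $A_\alpha$ for all but finitely many real $\alpha$, so $*_\alpha$ makes $B$ an associative algebra, free over $\C[\alpha]$.

The fiber of $B$ at $0$ is a quotient of $A(V)$, so it is a product of at most $r$ matrix algebras. Matrix units lift over the ring of convergent power series, so the family $B$ is holomorphically trivial near $0$. By Step 1 there are exactly $r$ factors, and the fiber at $0$ is $A(V)$. The character $\chi_0$ of $A(V)$ afforded by $V_0$ therefore extends to characters $\chi_\alpha$ of $A_\alpha$, holomorphic in $\alpha$ near $0$.

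{\em Step 3.} For small real $\alpha$, let $\C v_\alpha$ be the lowest degree part of the irreducible module attached to $\chi_\alpha$, and let $v_\alpha'$ be the coefficient of $v_\alpha$. The functions
$$\eta^\alpha_n(t)=\langle v'_\alpha,Y(t;z)v_\alpha\rangle$$
form a system with $Q=\C$. If the factors of $t$ have $X$-eigenvalues $q_i$, then $D_t\prod_iz_i^{\alpha q_i}\,\eta_n^\alpha(t)$ is a Laurent polynomial with exponents bounded independently of $\alpha$. By (\ref{npt}), its Taylor coefficients at $z_i=1$ are values of $\chi_\alpha$ on elements of $V[\alpha]$. So it is holomorphic in $\alpha$.

The system $\eta^0$ generates a copy of $V$ with vacuum $\eta^0$. The derivative $\dot\eta$ of $\eta^\alpha$ at $\alpha=0$ is a truncated system, and
\begin{equation}\label{log}
Y(a,z)\dot\eta=-q\log z\;Y(a,z)\eta^0+f(z),\qquad f(z)\in\cC((z)).
\end{equation}
Since $L(-1)\eta^0=0$, we have
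$$\kappa:=L(-1)\dot\eta=\lim_{\alpha\to0}\alpha^{-1}L(-1)\eta^\alpha.$$
Its components are rational functions. So $\eta^0$ and $\kappa$ generate an untwisted weak module $N$, which is a direct sum of irreducible ordinary modules by \cite{ABD}.

The functional $\lambda:\eta\mapsto\eta_0$ is nonzero on every nonzero submodule of $N$. For any vector $w$ of the module attached to $\chi_\alpha$,
$$\langle v'_\alpha,Y(a,z)w\rangle=z^{-d-\alpha q}\big(\chi_\alpha(a)\langle v'_\alpha,w\rangle+O(z^{-1})\big).$$
Passing to the limit, we see that on $N$ the functional $\lambda$ kills the images of the modes of positive degree, and that $\lambda\circ a_{d-1}=\chi_0(a)\lambda$. So each irreducible summand of $N$ is a copy of $V$, on which $\lambda$ is a multiple of the projection to $V_0$. If there were two summands, $\lambda$ would vanish on a diagonal copy of $V$. Hence $N=V\eta^0\cong V$, and we may regard $\kappa$ as a vector of $V$.

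{\em Step 4.} We have $(\partial_z-L(-1))Y(a,z)\dot\eta=-Y(a,z)\kappa$. Substitute (\ref{log}), multiply by $e^{-zL(-1)}$ and use skew symmetry. This gives
$$-qz^{-1}a+\partial_z\big(e^{-zL(-1)}f(z)\big)=-Y(\kappa,-z)a.$$
Taking residues, $Xa=-\Res_zY(\kappa,z)a$. We may take for $v$ the weight one component of $-\kappa$. \QED

\noindent{\bf End of the proof of Theorem \ref{T1}.} The implication (2)$\Rightarrow$(1) was proved for all $G$, and (3) includes that $\g$ is inner. So assume (1) and $\sigma\in G$. Let $T\subset G$ be a one dimensional torus with generator $X$, and let $g\in T$ have finite order. The finite case of the theorem shows that the restricted modules of finite length for $V^{\langle g,\sigma\rangle}=(V_{\bar0})^{\langle g\rangle}$ are completely reducible. Applying the finite case to $V_{\bar0}$, we see that $V_{\bar0}$ is $g$-rational.

By Proposition \ref{inner}, there is $v\in V_1$ such that the derivation $X'=X-v_0$ vanishes on $V_{\bar0}$. For odd $a$ this gives $Y(X'a,z)a+Y(a,z)X'a=0$, so $X'a=0$ by Lemma \ref{dual}(2). The generators of such tori span $\g$. Hence $\g$ is inner. \QED

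\noindent{\bf Proof of Corollary \ref{C}.} The algebra $V_{\bar0}$ is regular \cite{ABD}. By \cite{S}, the fixed points of a regular vertex operator algebra of CFT type under a finite group are regular. So $V^{\langle g,\sigma\rangle}$ is regular for every automorphism $g$ of finite order, and $V$ is $g$-rational by the finite case of Theorem \ref{T1}. Theorem \ref{T1} for $G\langle\sigma\rangle$ shows that $\g$ is inner. The proof in the inner case did not use $\sigma\in G$, so it applies to $G$.

For an irreducible $G$-module $E$ put $V_E=(V\otimes E^*)^G$. By (\ref{ext}) with $g=1$,
$$\Ext^n_{\cF}(V_E,V_F)\cong\Hom_G(F,E\otimes\Lambda^n\g).$$
This is nonzero for $n=\dim G$, $E=\C$ and $F=\Lambda^n\g$. Together with (3), this shows that the homological dimension is $\dim G$. \QED

\section{The Virasoro algebra of central charge one}

Let $V$ be the lattice vertex operator algebra of type $A_1$ and $G=PGL_2(\C)$. Then $V^G$ is the Virasoro algebra $L(1,0)$. Let $E_j$ be the irreducible $SL_2$-module of spin $j$. The two irreducible $V$-modules are the sums of the $E_j\otimes L(1,j^2)$ over $j\in\N$ and over $j\in\frac12+\N$; see \cite{DG}.

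By Corollary \ref{C}, the irreducible modules in $\cF_1$ are the $L(1,j^2)$ with $j\in\frac12\N$, and
$$\Ext^n_{\cF}\big(L(1,i^2),L(1,j^2)\big)\cong\Hom_{SL_2}(E_i,E_j\otimes\Lambda^n\mathfrak{sl}_2).$$
This space is one dimensional if $n\in\{0,3\}$ and $i=j$, or if $n\in\{1,2\}$ and either $|i-j|=1$ or $i=j\neq0$. Otherwise it is zero. For semisimple $g\neq1$ the centralizer has dimension one, so $\cF_g$ has homological dimension at most one.

\end{document}
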